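\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dloc}{d_{\mathrm{L}}}
\newcommand{\dkol}{d_{\mathrm{K}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\normA}[1]{\|#1\|_{\mathscr{A}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the asymptotics of distances]{Mod-$\phi$ approximation
of discrete measures:\\ a short proof of the asymptotics of distances}
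\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chhaibi, Delbaen, M\'eliot and Nikeghbali found the exact asymptotics of the
local, Kolmogorov and total variation distances between a mod-$\phi$ convergent
sequence of lattice laws and its approximation schemes. We derive their three
formulas from two facts about one rescaled Fourier transform: it converges in
$L^1$, and its derivative is bounded in $L^2$. The proof uses only dominated
convergence, Parseval's identity and the Cauchy--Schwarz inequality. It also
needs fewer hypotheses. Two moments of the reference law suffice in every
dimension, its coordinates may be dependent, and the order of approximation is
not restricted by the dimension.
\end{abstract}

\maketitle

\hrule
\tableofcontents
\hrule
\bigskip

\section{Introduction}

\subsection{Sharp constants in the Poisson approximation}
Let $X_n$ count the successes among $n$ independent trials with success
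probabilities $p_1,\dots,p_n$, and put $\lambda_n=p_1+\dots+p_n$. Le Cam
\cite{LeC60} bounded the $\ell^1$ distance between the law of $X_n$ and the
Poisson law of mean $\lambda_n$ by $2\sum_{j\le n}p_j^2$, and the Chen--Stein
method allows one to divide this bound by $\lambda_n$ \cite{BH84}. When
$\sum p_j=\infty$ and $\sum p_j^2<\infty$, a result of Deheuvels and Pfeifer
\cite{DP86} gives the exact behaviour:
\begin{equation}\label{eq:DP}
\sum_{k\ge0}\left|\mathbb{P}[X_n=k]-\E^{-\lambda_n}\frac{\lambda_n^k}{k!}\right|
\sim\frac{2\sum_{j\ge1}p_j^2}{\sqrt{2\pi\E}\,\lambda_n}.
\end{equation}
Hwang \cite{Hwa99} deduced equivalents of this kind from analytic properties of
generating functions. Barbour, Kowalski and Nikeghbali \cite{BKN14} worked on
the unit circle only, and proved upper bounds for signed approximations of
every order. The exact asymptotics for such approximations, with a general
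infinitely divisible reference law, are the main result of Chhaibi, Delbaen,
M\'eliot and Nikeghbali \cite{CDMN20}. Our purpose is to give a short and
self-contained proof of that result.

\subsection{Reference laws, distances and approximation schemes}
We identify $\T^d=(\R/2\pi\Z)^d$ with $[-\pi,\pi]^d$, and write
$\widehat a(\xi)=\sum_{k\in\Z^d}a(k)\,\E^{\I\scal{k}{\xi}}$. The reference law
is infinitely divisible on $\Z^d$, with periodic exponent
$$\phi(\xi)=\sum_{v\in\Z^d}\Pi(v)\,\bigl(\E^{\I\scal{v}{\xi}}-1\bigr).$$
The L\'evy measure $\Pi$ is finite, it has a second moment, and its support
generates the group $\Z^d$. Thus $\phi$ is of class $\mathscr{C}^2$, and
\begin{equation}\label{eq:phi}
\phi(\xi)=\I\scal{m}{\xi}-\tfrac12\scal{\xi}{\Sigma\xi}+o(|\xi|^2),
\qquad \mathrm{Re}\,\phi(\xi)\le-M|\xi|^2\ \text{ on }[-\pi,\pi]^d,
\end{equation}
where $m$ is the mean, $\Sigma$ is the positive definite covariance matrix, and
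$M>0$. The inequality holds because the continuous function
$-\mathrm{Re}\,\phi=\sum_v\Pi(v)(1-\cos\scal{v}{\xi})$ vanishes only at the
origin, near which it is equivalent to $\frac12\scal{\xi}{\Sigma\xi}$. For $d=1$ we
write $\Sigma=\sigma^2$, and we note that $|\phi''|\le\sigma^2$.

A \emph{general approximation scheme} consists of probability measures $\mu_n$
and finite signed measures $\nu_n$ of mass $1$ on $\Z^d$ such that
$$\widehat{\mu_n}=\E^{\lambda_n\phi}\,\psi_n,\qquad
\widehat{\nu_n}=\E^{\lambda_n\phi}\,\chi_n,\qquad\lambda_n\to+\infty,$$
where the residues $\psi_n$ and $\chi_n$ converge uniformly on $\T^d$. Their
difference $f_n=\psi_n-\chi_n$ is therefore continuous, bounded uniformly in
$n$, and zero at the origin. With $a_n=\mu_n-\nu_n$, the distances under study are
$$\dloc=\sup_k|a_n(k)|,\qquad
\dkol=\sup_k\Bigl|\sum_{j\ge k}a_n(j)\Bigr|\quad(d=1),\qquad
\dtv=\sum_k|a_n(k)|.$$
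Throughout, $C$ denotes a constant which may change from line to line, and which
never depends on $n$ or on the variables $k,\xi,t,R$.

\subsection{The asymptotic formulas}\label{subsec:formulas}
Let $d=1$ and fix an integer $r\ge0$. We use the following two conditions:
\begin{align}
&f_n(\xi)=\beta_n(\I\xi)^{r+1}+o(|\xi|^{r+1})\text{ as }\xi\to0,
\text{ uniformly in }n,\text{ and }\beta_n\to\beta;\tag{H1}\label{H1}\\
&f_n\in\mathscr{C}^1(\T)\text{ and }|f_n'(\xi)|\le C|\xi|^r
\text{ on }[-\pi,\pi].\tag{D}\label{D}
\end{align}
Let $G_q(x)=(d/dx)^q\,\E^{-x^2/2}=(-1)^qH_q(x)\,\E^{-x^2/2}$, where $H_q$ is the
$q$-th Hermite polynomial. The three main theorems of \cite{CDMN20}, numbered
3.3, 3.6 and 3.11 there, state that
$$\dloc=\frac{|\beta|\,\|G_{r+1}\|_\infty+o(1)}
{\sqrt{2\pi}\,(\sigma^2\lambda_n)^{\frac r2+1}},\quad
\dkol=\frac{|\beta|\,\|G_{r}\|_\infty+o(1)}
{\sqrt{2\pi}\,(\sigma^2\lambda_n)^{\frac{r+1}2}},\quad
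\dtv=\frac{|\beta|\,\|G_{r+1}\|_1+o(1)}
{\sqrt{2\pi}\,(\sigma^2\lambda_n)^{\frac{r+1}2}}.$$
The first two assume \eqref{H1}. The third assumes that the reference law has a
third moment, that the residues are $\mathscr{C}^1$, and that, uniformly in $n$,
\begin{equation}
f_n'(\xi)=\I(r+1)\beta_n(\I\xi)^r+\I(r+2)\gamma_n(\I\xi)^{r+1}(1+o_\xi(1)),
\qquad\beta_n\to\beta,\quad\gamma_n\to\gamma.\tag{H2}\label{H2}
\end{equation}
As in the proof of \cite[Lemma 3.10]{CDMN20}, this is understood to include a
bound on $f_n'$ over the whole circle, uniform in $n$; see
Remark~\ref{rem:global}. Then \eqref{H2} implies \eqref{D}, and it implies
\eqref{H1} by integration. We shall prove the third formula under \eqref{H1} and
\eqref{D} alone, with no third moment.

\subsection{Earlier arguments}
The difficulty lies in the total variation distance. The proof in \cite{CDMN20}
has three stages. A norm inequality in the Wiener algebra is established with a
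cut function (Theorem 2.3 there). It is applied at the next order to replace
$\nu_n$ by an auxiliary signed measure (Lemmas 3.8 and 3.10). The
remaining sum is then evaluated by a second Laplace analysis, modelled on
\cite{Hwa99}, on a window of $\lambda_n^{1/7}$ standard deviations, together
with a separate tail estimate. The second term of \eqref{H2} is needed for the
second stage, and the third moment for the last one.

We bypass all three stages. The local estimate already gives the contribution to
$\dtv$ of any \emph{fixed} number $R$ of standard deviations, and one
application of Parseval's identity shows that the remaining contribution is
$O(R^{-1/2})$ on the same scale.

The individual tools are classical. Lemma~\ref{lem:local} is Gnedenko's proof of
the local limit theorem \cite{GK54}, and it corresponds to
\cite[Proposition 3.2]{CDMN20}. The integral formula for $\dkol$, and the lower
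bound on $\dtv$ by Riemann sums, are also in \cite[\S\S3.2--3.3]{CDMN20}.
Lemma~\ref{lem:tail} is a version for tails of the Cauchy--Schwarz argument of
Carlson \cite{Car34}. Presman \cite{Pre85} used that argument, with centring and
scaling, to bound total variation norms from above (see
\cite[Lemma 4.5]{CE13}), and its unscaled form is
\cite[Proposition 2.1]{CDMN20}. The closest estimate in the mod-$\phi$ setting
is \cite[Proposition 2.4]{BKN14}, where the tails are bounded pointwise by two
integrations by parts. That requires $r\ge1$ and two derivatives of $f_n$,
whereas \eqref{H2} provides only one. For a Poisson reference law and analytic
residues, further sharp results are in \cite{Roo99,ZH10,MNV22}. Our contribution
is the observation that a tail estimate of Presman's type can replace the whole
of the argument described above.

\subsection{Outline of the paper}
Section~\ref{sec:scaling} proves a limit theorem for Fourier coefficients, and
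contains all the analysis needed when $d=1$. The three formulas are read off
from it in Section~\ref{sec:distances}. Section~\ref{sec:multi} treats $\Z^d$,
and extends \cite[Theorems 5.8 and 5.9]{CDMN20}.

\section{A scaling limit for Fourier coefficients}\label{sec:scaling}

In this section and the next one, $d=1$. We set
$$s=\sigma\sqrt{\lambda_n},\qquad x_k=\frac{k-\lambda_nm}{s},\qquad
g_q(x)=\frac1{2\pi}\int_\R(\I t)^q\,\E^{-t^2/2}\,\E^{-\I tx}\,dt
=\frac{(-1)^qG_q(x)}{\sqrt{2\pi}}.$$
The dependence of $s$ and $x_k$ on $n$ is left implicit, and we may assume that
$s\ge1$. A sequence of functions $h_n$ on $[-\pi s,\pi s]$ is called
\emph{tempered} if $|h_n(t)|\le C(1+|t|)^C$.

\begin{theorem}\label{thm:scaling}
Fix an integer $q\ge0$ and $\beta\in\C$. Let $f_n$ be any bounded measurable
functions on $\T$, and put
$$a_n(k)=\frac1{2\pi}\int_{-\pi}^{\pi}f_n(\xi)\,\E^{\lambda_n\phi(\xi)}\,
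\E^{-\I k\xi}\,d\xi,\qquad h_n(t)=s^qf_n(t/s).$$
Assume that $(h_n)$ is tempered and that $h_n(t)\to\beta(\I t)^q$ for every
$t\ne0$. Then:
\begin{enumerate}
\item $s^{q+1}\sup_k|a_n(k)|\to|\beta|\,\|g_q\|_\infty$.
\item If moreover $f_n\in\mathscr{C}^1(\T)$ and $(h_n')$ is tempered, then
$s^q\sum_k|a_n(k)|\to|\beta|\,\|g_q\|_1$.
\end{enumerate}
\end{theorem}

For $|t|\le\pi s$, define
$$E_n(t)=\exp\bigl(\lambda_n\phi(t/s)-\I\lambda_nmt/s\bigr),\qquad F_n=h_nE_n.$$
By \eqref{eq:phi}, $E_n(t)\to\E^{-t^2/2}$ and $|E_n(t)|\le\E^{-Mt^2/\sigma^2}$.
The substitution $\xi=t/s$ gives
\begin{equation}\label{eq:inversion}
u_n(k):=s^{q+1}a_n(k)=\frac1{2\pi}\int_{-\pi s}^{\pi s}F_n(t)\,\E^{-\I tx_k}\,dt.
\end{equation}

\begin{lemma}[Local estimate]\label{lem:local}
We have $\sup_k|u_n(k)-\beta g_q(x_k)|\to0$.
\end{lemma}

\begin{proof}
Extend $F_n$ by zero to $\R$, and let $F(t)=\beta(\I t)^q\,\E^{-t^2/2}$. By
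\eqref{eq:inversion}, the supremum is at most
$\frac1{2\pi}\int_\R|F_n-F|$. This tends to $0$ by dominated convergence, since
$F_n\to F$ almost everywhere and $|F_n(t)|\le C(1+|t|)^C\,\E^{-Mt^2/\sigma^2}$.
\end{proof}

\begin{lemma}[Tail estimate]\label{lem:tail}
Under the assumptions of part (2), for every $R\ge1$,
$$\frac1s\sum_{|x_k|>R}|u_n(k)|\le\frac{C}{\sqrt R}.$$
\end{lemma}

\begin{proof}
Since $|\phi''|\le\sigma^2$, we have
$|E_n'(t)|=\frac{\lambda_n}{s}\,|\phi'(t/s)-\phi'(0)|\,|E_n(t)|
\le|t|\,|E_n(t)|$. Hence
$$|F_n'(t)|\le\bigl(|h_n'(t)|+|t\,h_n(t)|\bigr)\,\E^{-Mt^2/\sigma^2},
\qquad\text{and so}\qquad\int_{-\pi s}^{\pi s}|F_n'|^2\le C.$$
The integrand in \eqref{eq:inversion} equals
$s^qf_n(t/s)\,\E^{\lambda_n\phi(t/s)}\,\E^{-\I kt/s}$, which takes the same value
at both ends of the interval. Integration by parts therefore gives
$$\I x_k\,u_n(k)=\frac1{2\pi}\int_{-\pi s}^{\pi s}F_n'(t)\,\E^{-\I tx_k}\,dt.$$
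The functions $\E^{\I tx_k}$, $k\in\Z$, form an orthogonal basis of
$L^2([-\pi s,\pi s])$, and each has squared norm $2\pi s$. By Parseval's identity,
$$\frac1s\sum_kx_k^2\,|u_n(k)|^2=\frac1{2\pi}\int_{-\pi s}^{\pi s}|F_n'|^2\le C.$$
As the $x_k$ are spaced by $1/s$, we also have
$\frac1s\sum_{|x_k|>R}x_k^{-2}\le\frac2R+\frac2{sR^2}\le\frac4R$. The
Cauchy--Schwarz inequality ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
The function $g_q$ is Lipschitz and the mesh $1/s$ tends to $0$, so
$\sup_k|g_q(x_k)|\to\|g_q\|_\infty$. With Lemma~\ref{lem:local}, this proves (1).
For (2), fix $R\ge1$ and write
$$s^q\sum_k|a_n(k)|=\frac1s\sum_{|x_k|\le R}|u_n(k)|
+\frac1s\sum_{|x_k|>R}|u_n(k)|.$$
The first sum has at most $2Rs+1$ terms. By Lemma~\ref{lem:local}, the first term
on the right is thus a Riemann sum up to $o(1)$, and it tends to
$|\beta|\int_{-R}^R|g_q|$. The second term is at most $C/\sqrt R$ by
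Lemma~\ref{lem:tail}. Let $n\to\infty$, and then $R\to\infty$.
\end{proof}

\section{Asymptotics of the three distances}\label{sec:distances}

We return to an approximation scheme satisfying \eqref{H1}, with
$f_n=\psi_n-\chi_n$ and $a_n=\mu_n-\nu_n$. The $f_n$ are uniformly bounded, so
\eqref{H1} gives $|f_n(\xi)|\le C|\xi|^{r+1}$ on all of $[-\pi,\pi]$. Thus
$h_n(t)=s^{r+1}f_n(t/s)$ satisfies
\begin{equation}\label{eq:h}
|h_n(t)|\le C|t|^{r+1},\qquad h_n(t)\to\beta(\I t)^{r+1}.
\end{equation}

\subsection{The local distance}
Let $z_{q}$ be the smallest non-negative zero of $H_q$, for $q\ge1$. The
constants in \cite{CDMN20} are written by means of the identity
\begin{equation}\label{eq:sonin}
\|G_q\|_\infty=|G_q(z_{q+1})|\qquad(q\ge0).
\end{equation}
We recall Sonin's proof of it (\emph{cf.} \cite[Chapter VII]{Sze39}). From
$G_q''+xG_q'+(q+1)G_q=0$, the even function $W=(q+1)G_q^2+(G_q')^2$ has
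derivative $-2x(G_q')^2$, so it decreases on $[0,\infty)$. The critical points of
$G_q$ are the zeros of $H_{q+1}$, and $W=(q+1)G_q^2$ at these points. Hence
$|G_q|$ is largest at those nearest to the origin.

\begin{theorem}\label{thm:loc}
Under \eqref{H1},
$$\dloc(\mu_n,\nu_n)=\frac{|\beta|\,|G_{r+1}(z_{r+2})|+o(1)}
{\sqrt{2\pi}\,(\sigma^2\lambda_n)^{\frac r2+1}}.$$
\end{theorem}

\begin{proof}
By \eqref{eq:h}, Theorem~\ref{thm:scaling}(1) applies with $q=r+1$. Then use
\eqref{eq:sonin}.
\end{proof}

\subsection{The Kolmogorov distance}

\begin{theorem}\label{thm:kol}
Under \eqref{H1},
$$\dkol(\mu_n,\nu_n)=\frac{|\beta|\,|G_{r}(z_{r+1})|+o(1)}
{\sqrt{2\pi}\,(\sigma^2\lambda_n)^{\frac{r+1}2}}.$$
\end{theorem}

\begin{proof}
The function $\widetilde f_n(\xi)=f_n(\xi)/(1-\E^{-\I\xi})$ is bounded. The
Fourier coefficients $b_n(k)$ of $\widetilde f_n\,\E^{\lambda_n\phi}$ satisfy
$b_n(k)-b_n(k+1)=a_n(k)$, and they tend to $0$ as $k\to\infty$ by the
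Riemann--Lebesgue lemma. So $b_n(k)=\sum_{j\ge k}a_n(j)$. Now
$$s^r\widetilde f_n(t/s)=\frac{h_n(t)}{s\,(1-\E^{-\I t/s})},$$
and the denominator tends to $\I t$ and has modulus at least $2|t|/\pi$. By
\eqref{eq:h}, Theorem~\ref{thm:scaling}(1) applies to $\widetilde f_n$ with
$q=r$, and we conclude by \eqref{eq:sonin}.
\end{proof}

\subsection{The total variation distance}

\begin{theorem}\label{thm:tv}
Under \eqref{H1} and \eqref{D}, and in particular under \eqref{H2},
$$\dtv(\mu_n,\nu_n)=\frac{|\beta|\int_\R|G_{r+1}(x)|\,dx+o(1)}
{\sqrt{2\pi}\,(\sigma^2\lambda_n)^{\frac{r+1}2}}.$$
\end{theorem}

\begin{proof}
By \eqref{D}, $|h_n'(t)|=s^r|f_n'(t/s)|\le C|t|^r$. Apply
Theorem~\ref{thm:scaling}(2) with $q=r+1$.
\end{proof}

The main result of \cite{CDMN20} is now proved. The rest of this section is not
needed for it.

\begin{example}
By Taylor's formula, \eqref{H1} and \eqref{D} hold if the $f_n$ converge in
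$\mathscr{C}^{r+1}(\T)$ and their derivatives of order at most $r$ vanish at $0$.
For the independent trials of the introduction, take
$\phi(\xi)=w:=\E^{\I\xi}-1$, $\psi_n=\prod_{j\le n}(1+p_jw)\,\E^{-p_jw}$ and
$\chi_n=1$. Then $r=1$ and $\beta=-\frac12\sum p_j^2$. Since
$\|G_2\|_1=4\,\E^{-1/2}$, we recover \eqref{eq:DP}.
\end{example}

\begin{remark}[Constant residues]
Replacing $\chi_n$ by its limit $\chi$ adds $s^{r+1}(\chi_n-\chi)(t/s)$ to $h_n$.
If $\chi_n,\chi\in\mathscr{C}^1(\T)$ and
$\|\chi_n'-\chi'\|_\infty=o(\lambda_n^{-r/2})$, this term is $o(1)\,|t|$ and its
derivative is $o(1)$, uniformly in $t$. The three proofs above then apply
unchanged. For the local distance,
$\|\chi_n-\chi\|_\infty=o(\lambda_n^{-(r+1)/2})$ is also enough. These conditions
are weaker than those of \cite[Theorem 3.16]{CDMN20}.
\end{remark}

\begin{remark}[Control away from the origin]\label{rem:global}
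Let $\normA{\cdot}$ be the $\ell^1$ norm of the Fourier coefficients, which is
submultiplicative. Theorem~\ref{thm:tv} remains true if \eqref{D} is assumed only
on some interval $[-\eps,\eps]$, provided that $\normA{f_n}$ is bounded. Indeed,
let $c$ be smooth, supported in $(-\eps,\eps)$ and equal to $1$ near $0$.
Theorem~\ref{thm:scaling}(2), with $q=r+1$, applies to $cf_n$. It also applies to
the fixed function $1-c$, with $\beta=0$, and this gives
$\normA{(1-c)f_n\,\E^{\lambda_n\phi}}=o(s^{-r-1})$.

Some global condition is necessary. Mollify an odd, purely imaginary step
function that vanishes on $[-2,2]$ and jumps at $\pi$. The mollifications are
uniformly bounded, but their norms $\normA{\cdot}$ are not. So there are smooth
functions $e_n$ with real Fourier coefficients, vanishing on $[-1,1]$, such that
$\|e_n\|_\infty\to0$ and $\normA{e_n}\ge n\,\normA{\E^{-\lambda_n\phi}}$. Adding
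$e_n$ to $\chi_n$ changes nothing near $0$, but it moves $\nu_n$ by at least $n$
in total variation.
\end{remark}

\section{The multi-dimensional case}\label{sec:multi}

\subsection{Asymptotics of distances on \texorpdfstring{$\Z^d$}{Zd}}
Let $d\ge1$ and $r\ge0$ be arbitrary, and put $q=r+1$ and
$K=\lfloor d/2\rfloor+1$. Let $Q_n\to Q$ be homogeneous polynomials of degree $q$
in $d$ variables. The two conditions become:
\begin{align}
&f_n(\xi)=Q_n(\I\xi)+o(|\xi|^{q})\text{ as }\xi\to0,\text{ uniformly in }n;
\tag{H1d}\label{H1d}\\
&f_n\in\mathscr{C}^K(\T^d)\text{ and }
|\partial^\delta f_n(\xi)|\le C|\xi|^{\max(q-|\delta|,\,0)}
\text{ on }[-\pi,\pi]^d,\text{ for }|\delta|\le K.\tag{Dd}\label{Dd}
\end{align}
Let $p_\Sigma$ be the centred Gaussian density with covariance $\Sigma$, and set
$$g(x)=\frac1{(2\pi)^d}\int_{\R^d}Q(\I t)\,\E^{-\scal{t}{\Sigma t}/2}\,
\E^{-\I\scal{t}{x}}\,dt=\bigl(Q(-\nabla)\,p_\Sigma\bigr)(x).$$

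\begin{theorem}\label{thm:multi}
Under \eqref{H1d},
$$\dloc(\mu_n,\nu_n)=\lambda_n^{-\frac{r+d+1}2}\bigl(\|g\|_\infty+o(1)\bigr).$$
Under \eqref{H1d} and \eqref{Dd},
$$\dtv(\mu_n,\nu_n)=\lambda_n^{-\frac{r+1}2}\bigl(\|g\|_1+o(1)\bigr).$$
\end{theorem}

The tail estimate now requires $K$ derivatives of $\phi$, and only two are
available. We get round this by splitting off a compound Poisson factor, a
standard device for infinitely divisible laws.

\begin{proof}
Put $s=\sqrt{\lambda_n}\ge1$, $x_k=(k-\lambda_nm)/s$ and $B=[-\pi s,\pi s]^d$.
For $t\in B$, define
$$h_n(t)=s^qf_n(t/s),\qquad\Phi_n(t)=\lambda_n\phi(t/s)-\I s\scal{m}{t},\qquad
F_n=h_n\,\E^{\Phi_n}.$$
Fourier inversion gives
$$u_n(k):=s^{q+d}a_n(k)=\frac1{(2\pi)^d}\int_BF_n(t)\,\E^{-\I\scal{t}{x_k}}\,dt.$$

\emph{Step 1: the local estimate.} As in \eqref{eq:h}, $|h_n(t)|\le C|t|^q$ and
$h_n(t)\to Q(\I t)$. By \eqref{eq:phi},
$\Phi_n(t)\to-\frac12\scal{t}{\Sigma t}$ and
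$|\E^{\Phi_n(t)}|\le\E^{-M|t|^2}$. Dominated convergence gives
$\sup_k|u_n(k)-g(x_k)|\to0$, and the formula for $\dloc$ follows. Riemann sums
also give $s^q\sum_{|x_k|\le R}|a_n(k)|\to\int_{|x|\le R}|g|$ for each $R$. It
remains to prove, under \eqref{Dd}, that
\begin{equation}\label{eq:multitail}
s^q\sum_{|k-\lambda_nm|>Rs}|a_n(k)|\le\frac C{\sqrt R}\qquad(R\ge1).
\end{equation}

\emph{Step 2: the tails when $\Pi$ has finite support.} In this case $\phi$ is
smooth. For $1\le j\le d$, we have $|\partial_j\Phi_n(t)|\le C|t|$, and
$|\partial_j^l\Phi_n|\le Cs^{2-l}\le C$ for $2\le l\le K$. By \eqref{Dd},
$|\partial_j^lh_n(t)|\le C(1+|t|)^q$ for $0\le l\le K$. Now $\partial_j^KF_n$ is
$\E^{\Phi_n}$ times a fixed polynomial in these functions, so
$\int_B|\partial_j^KF_n|^2\le C$. We integrate by parts $K$ times in the $j$-th
variable; the boundary terms cancel by periodicity, as in Lemma~\ref{lem:tail}.
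Parseval's identity then gives
$$\frac1{s^d}\sum_k(x_k)_j^{2K}\,|u_n(k)|^2
=\frac1{(2\pi)^d}\int_B|\partial_j^KF_n|^2\le C.$$
Summing over $j$, we get $s^{-d}\sum_k|x_k|^{2K}|u_n(k)|^2\le C$. For $\rho\ge1$,
at most $(3\rho s)^d$ points $x_k$ satisfy $|x_k|\le\rho$. A sum over dyadic
shells therefore shows that
$s^{-d}\sum_{|x_k|>R}|x_k|^{-2K}\le CR^{d-2K}\le C/R$. The Cauchy--Schwarz
inequality yields \eqref{eq:multitail}.

\emph{Step 3: the tails in general.} Choose a finite subset of the support of
$\Pi$ that generates $\Z^d$. Restricting $\Pi$ to this set and to its complement
splits $\phi=\phi_1+\phi_2$ and $m=m_1+m_2$. Then $a_n$ is the convolution of the
sequence $b_n$ defined by $\widehat{b_n}=f_n\,\E^{\lambda_n\phi_1}$ with the law
of a random vector $Y_n$ of exponent $\lambda_n\phi_2$.

Steps 1 and 2 used only the uniform boundedness of $f_n$, \eqref{H1d} and
\eqref{Dd}, so they apply to $b_n$, with centre $\lambda_nm_1$. Together they show
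in particular that $s^q\|b_n\|_1\le C$. Moreover
$\mathbb{E}|Y_n-\lambda_nm_2|^2\le Cs^2$. By Chebyshev's inequality, for $R\ge1$,
\begin{align*}
s^q\sum_{|k-\lambda_nm|>2Rs}|a_n(k)|
&\le s^q\sum_{|k-\lambda_nm_1|>Rs}|b_n(k)|
+s^q\|b_n\|_1\,\mathbb{P}\bigl[|Y_n-\lambda_nm_2|>Rs\bigr]\\
&\le\frac C{\sqrt R}+\frac C{R^2}.
\end{align*}
Since also $\|a_n\|_1\le\|b_n\|_1$, this proves \eqref{eq:multitail} for all
$R\ge1$.
\end{proof}

\subsection{Reference laws with independent coordinates}
Suppose that $\Sigma=\mathrm{diag}(\sigma_1^2,\dots,\sigma_d^2)$, and write
$Q(y)=\sum_{|\alpha|=r+1}\beta^\alpha y^\alpha$. With
$H_\alpha(y)=\prod_iH_{\alpha_i}(y_i)$ and
$\sigma^\alpha=\prod_i\sigma_i^{\alpha_i}$, we have
$$g(\sigma_1y_1,\dots,\sigma_dy_d)
=\frac{\E^{-|y|^2/2}}{\prod_{i=1}^d(\sqrt{2\pi}\,\sigma_i)}
\sum_{|\alpha|=r+1}\frac{\beta^\alpha H_\alpha(y)}{\sigma^\alpha}.$$
The norms $\|g\|_\infty$ and $\|g\|_1$ are then the constants of
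\cite[Theorems 5.8 and 5.9]{CDMN20}.

The first of these theorems assumes \eqref{H1d}. The second assumes that $q\ge K$,
together with a condition (H2d). Under that condition $f_n$ is of class
$\mathscr{C}^K$, its derivatives of order less than $K$ vanish at $0$, and
$$\partial^\delta\bigl(f_n(\xi)-Q_n(\I\xi)\bigr)=O\bigl(|\xi|^{q+1-|\delta|}\bigr)$$
for $|\delta|=K$, uniformly in $n$ and $\xi$. Integration along rays extends this
bound to all $|\delta|\le K$, which gives \eqref{H1d} and \eqref{Dd}. Thus
Theorem~\ref{thm:multi} contains both results. It dispenses with the independence
of the coordinates of the reference law, with its moments of order greater than
two, and with the restriction $r\ge\lfloor d/2\rfloor$.

\end{document}
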